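\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\dA}{\,\mathrm dA}
\newcommand{\dl}{\,\mathrm d\ell}
\newcommand{\dbda}{\,\mathrm d\beta\,\mathrm d\alpha}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ccc}{\mathcal C_{\mathrm{crit}}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sech}{sech}

\title{The critical catenoid and Wirtinger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

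\begin{abstract}
We give a short, self-contained proof that the critical catenoid is the only
embedded free-boundary minimal annulus in the unit ball, up to congruence. The
main step is an identity which reduces a sharp Poincar\'e inequality on the
annulus to Wirtinger's inequality on the circle. The proof uses no spectral
theory on the annulus, and it assumes neither the two-piece property nor the
rigidity theorem of Fraser and Schoen.
\end{abstract}

\maketitle

\section{Introduction}

The critical catenoid conjecture of Fraser and Li \cite{FL} was recently
settled by Parise and Zhu \cite{PZ} and, independently, by Chodosh and Gianocca
\cite{CG}. The purpose of this note is to give an elementary proof.

\begin{theorem}\label{thm:main}
Let $X:\Sigma\to\overline{\B^3}$ be a smooth free-boundary minimal annulus.
Suppose that $X$ is an embedding, or merely that it is injective on each
component of $\partial\Sigma$. Then, for some $O\in\mathrm O(3)$, the map
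$O\circ X$ is an embedding onto the critical catenoid $\Ccc$.
\end{theorem}

The sufficiency of the weaker hypothesis was deduced from the embedded case by
Souam \cite{Souam}. Some hypothesis is needed, as there are nonrotational
immersed examples \cite{FHM}.

We know of three earlier proofs. Each shows that the first nonzero Steklov
eigenvalue is $1$ and then quotes the rigidity theorem of Fraser and Schoen
\cite[Theorem~1.2]{FS}. The proofs in \cite{PZ,CG} start from the radial-graph
theorem of Kusner and McGrath \cite{KM}, which rests on the two-piece property
of Lima and Menezes \cite{LM}. Parise and Zhu then intertwine a Neumann operator
on a cylinder with a non-self-adjoint Dirichlet operator, whose eigenfunctions
they control by Hopf's lemma. Chodosh and Gianocca, who treat all surfaces of
genus zero, bound the index of a quadratic form on $\Sph^2$ built from a
divergence-free tensor. The third proof, by Zhao \cite{Zhao}, improves the
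eigenvalue bound of \cite{FL} from $\frac12$ to $1$ by means of boundary value
problems for two Dirac operators.

Here the eigenvalue analysis is replaced by a single completion of squares, and
none of the theorems just mentioned is assumed.

\subsection{The critical catenoid and a Poincar\'e inequality}

By a free-boundary minimal annulus we mean a minimal immersion
$X=(X_1,X_2,X_3)$ of a compact annulus $\Sigma$ into the closed unit ball,
smooth up to the boundary, with $|X|=1$ and $\partial_\eta X=X$ on
$\partial\Sigma$. Here $\eta$ is the outward unit conormal. The critical
catenoid $\Ccc$ is the image of
\begin{equation}\label{eq:catenoid}
 (s,\theta)\longmapsto
 \frac{(\cosh s\cos\theta,\ \cosh s\sin\theta,\ s)}{T\cosh T},
 \qquad |s|\leq T,
\end{equation}
where $T>0$ solves $T=\coth T$. Consider the bilinear form
\[
 \Q(f,h)=\int_\Sigma\nabla f\cdot\nabla h\dA-\int_{\partial\Sigma}fh\dl,
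 \qquad \Q(f)=\Q(f,f).
\]
We will obtain Theorem~\ref{thm:main} from the following inequality.

\begin{theorem}\label{thm:poincare}
For $X$ as in Theorem~\ref{thm:main}, there is a line through the origin,
disjoint from $X(\Sigma)$, whose distance function $R\in C^\infty(\Sigma)$ has
the following property. If $f\in C^\infty(\Sigma)$ and $\Q(f,R)=0$, then
$\Q(f)\geq0$, with equality only if $f\in\Span\{X_1,X_2,X_3\}$.
\end{theorem}

\subsection{Outline of the proof}

In the stream coordinates $(\beta,\alpha)$ of Parise and Zhu, where $\alpha$ is
the angle around the line, one has
\[
 \Q(Rv)=\iint\bigl(R^4v_\beta^2+v_\alpha^2-v^2\bigr)\dbda.
\]
If $v$ had mean zero on every circle $\{\beta=\mathrm{const}\}$, Wirtinger's
inequality would make this nonnegative. The condition $\Q(Rv,R)=0$ says only
that the total mean is zero. We subtract from $v$ an explicit function with the
same circle means, and find that the remaining terms complete a square. This is
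identity \eqref{eq:squares}, the main new ingredient.

To finish, we write down a four-parameter family of $\R^3$-valued functions on
which $\Q\leq0$. Three linear conditions make Theorem~\ref{thm:poincare}
applicable to all components, and its equality case forces the boundary curves
to be circles.

\subsection{Relation to earlier work}

The steps surrounding \eqref{eq:squares} adapt known ideas, and we prove each of
them in full. Lemma~\ref{lem:hopf} is the Hopf differential argument going back
to Nitsche \cite{Nitsche}, and the proof of Lemma~\ref{lem:support} is Souam's
\cite{Souam}. The flux axis, the stream coordinates and the monotone function
$t$ of Section~\ref{sec:stream} are due to Parise and Zhu \cite{PZ}. We reach
them by a Poincar\'e--Hopf count, which makes the radial-graph theorem
unnecessary. The test fields and the dimension count of
Section~\ref{sec:uniqueness} are adapted from Fraser and Schoen
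\cite[Section~6]{FS}, with a boundary calculation in place of the second
variation of area. The further results of \cite{PZ}, on the Bernoulli problem
and on spherical caps, are not treated here.

\section{Preliminaries}\label{sec:preliminaries}

From now on $X$ satisfies the hypotheses of Theorem~\ref{thm:main}. We identify
tangent vectors with their images under $dX$, and write $Z^\top$ for the
tangential part of a vector $Z$.

\subsection{Basic identities}

Since $\Delta X=0$ and $\partial_\eta X=X$, Green's formula gives
$\Q(X_i,f)=0$ for every $f$. In particular, for $y\in\R^3$,
\begin{equation}\label{eq:moments}
 \int_{\partial\Sigma}X\dl=0,\qquad
 \int_{\partial\Sigma}(y\cdot X)^2\dl=\int_\Sigma|y^\top|^2\dA,\qquad
 |\partial\Sigma|=2|\Sigma|.
\end{equation}
By uniformisation we may take $\Sigma=[-T_-,T_+]\times(\R/2\pi\mathbb Z)$, with
induced metric $\lambda^2(ds^2+d\theta^2)$. On the boundary circles
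$\Gamma_\pm=\{s=\pm T_\pm\}$, the free-boundary condition and its
$\theta$-derivative read
\begin{equation}\label{eq:boundary}
 X_s=\pm\lambda X,\qquad
 X_{s\theta}=\pm(\lambda X_\theta+\lambda_\theta X).
\end{equation}
We denote their unit tangent by $\tau=X_\theta/\lambda$.

\begin{lemma}\label{lem:hopf}
There are a unit normal $N$ and a constant $m>0$ such that
\begin{equation}\label{eq:weingarten}
 N_s=-\kappa X_s,\qquad N_\theta=\kappa X_\theta,\qquad \kappa=m/\lambda^2.
\end{equation}
\end{lemma}

\begin{proof}
By minimality, $(X_{ss}-iX_{s\theta})\cdot N$ is a holomorphic function of
$s+i\theta$. It is real on $\partial\Sigma$ by \eqref{eq:boundary}, so it is a
real constant $m$. This gives \eqref{eq:weingarten}. The boundary has geodesic
curvature $1$ in $\Sigma$, so by Gauss--Bonnet $\Sigma$ is not flat. Hence
$m\neq0$, and we choose the sign of $N$ to make $m$ positive.
\end{proof}

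\subsection{Boundary convexity and the support function}

We recall a classical fact \cite{Fenchel}; see also
\cite[Proposition~2.1]{BL}. A smooth simple closed curve in $\Sph^2$ with
nowhere vanishing geodesic curvature lies in an open hemisphere, and its central
projection is a strictly convex plane curve. Thus it meets each great circle at
most twice and, apart from the point of contact, lies strictly on one side of
each tangent great circle.

The curves $X|_{\Gamma_\pm}$ are simple, $N$ is their unit normal in $\Sph^2$,
and $X_{\theta\theta}\cdot N=-m<0$. The fact therefore applies, and gives
\begin{equation}\label{eq:convex}
 N(x)\cdot X(x')<0
 \quad\text{for distinct points $x,x'$ of the same circle $\Gamma_\pm$.}
\end{equation}

\begin{lemma}\label{lem:support}
The support function $\xi=X\cdot N$ is positive in the interior of $\Sigma$.
\end{lemma}

\begin{proof}
The Gauss map $N$ is a local diffeomorphism by \eqref{eq:weingarten}, and is
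injective on each $\Gamma_\pm$ by \eqref{eq:convex}. Let $D_\pm\subset\Sph^2$ be
the disc bounded by $N(\Gamma_\pm)$ into which $\partial_\eta N$ points. Gluing
these two discs to $\Sigma$ extends $N$ to a local homeomorphism from a closed
connected surface to $\Sph^2$. This is a covering, hence a homeomorphism. So $N$
identifies the interior of $\Sigma$ with
$\Omega=\Sph^2\setminus(D_+\cup D_-)$.

The round metric is $\kappa^2$ times the induced one, so the Jacobi equation
$\Delta\xi+2\kappa^2\xi=0$ becomes $\Delta_{\Sph^2}\xi+2\xi=0$ in $\Omega$. Also
$\xi=0$ on $\partial\Omega$. If $\xi$ changed sign, a nonzero combination of its
positive and negative parts, extended by zero, would have mean zero and Rayleigh
quotient $2$ on $\Sph^2$. It would then be a first spherical harmonic vanishing
on $D_+$, which is impossible. Since $\partial_\eta\xi=-\kappa<0$, we conclude
that $\xi\geq0$ and $\xi\not\equiv0$. Thus $\xi$ is superharmonic, and so
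positive in the interior.
\end{proof}

\section{The flux axis and stream coordinates}\label{sec:stream}

In this section we transfer $\Q$ to a flat cylinder. By \eqref{eq:moments}, the
flux vector satisfies
\[
 F:=\int_{\Gamma_+}X\dl=-\int_{\Gamma_-}X\dl.
\]
Integrating \eqref{eq:convex} in $x'$ shows that $N\cdot F<0$ on $\Gamma_+$ and
$N\cdot F>0$ on $\Gamma_-$. Rotate $\R^3$ so that $F$ is a multiple of $e_3$.
Then
\begin{equation}\label{eq:N3}
 N_3\neq0\quad\text{everywhere on }\partial\Sigma.
\end{equation}
Write $X_1+iX_2=Re^{i\alpha}$, so that $R$ is the distance to the axis $\R e_3$.

\begin{lemma}\label{lem:axis}
We have $R>0$ and $\nabla\alpha\neq0$ on all of $\Sigma$, and $\alpha$ maps each
of $\Gamma_\pm$ diffeomorphically onto $\R/2\pi\mathbb Z$.
\end{lemma}

\begin{proof}
Let $K=e_3\times X$. On $\partial\Sigma$ we have $K\cdot\eta=K\cdot X=0$ and
$K\cdot\tau=\pm N_3$. By \eqref{eq:N3}, the field $K^\top$ is tangent to the
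boundary and has no zeros there.

Suppose that $K^\top$ vanishes at an interior point. There $K$ is a multiple of
$N$ orthogonal to $X$, so $K=0$ by Lemma~\ref{lem:support}. Hence $X=X_3e_3$ and
$X_3N_3=\xi>0$. The linearisation of $K^\top$ at this point is
\[
 Z\longmapsto(e_3\times Z)^\top=N_3\,N\times Z,
\]
with determinant $N_3^2>0$. Thus every zero is nondegenerate of index $+1$. As
$\chi(\Sigma)=0$, the Poincar\'e--Hopf theorem shows that there are no zeros.

It follows that $R=|K|>0$, that $R^2\nabla\alpha=K^\top\neq0$, and that
$\alpha|_{\Gamma_\pm}$ is a covering of the circle. If this covering has $k$
sheets, then the great circle $\{x_2=0\}$ meets $X(\Gamma_\pm)$ in $2k$ points.
Convexity gives $k=1$.
\end{proof}

\begin{proposition}[Stream coordinates]\label{prop:stream}
There are $b>0$ and $\beta\in C^\infty(\Sigma)$ such that $(\beta,\alpha)$ is a
diffeomorphism from $\Sigma$ onto $C=[0,b]\times(\R/2\pi\mathbb Z)$ and, with
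$a=R^4$,
\begin{equation}\label{eq:form}
 \Q(Ru,Rv)=\int_C(au_\beta v_\beta+u_\alpha v_\alpha-uv)\dbda
\end{equation}
for all smooth $u,v$. Moreover, $t=X_3/R$ satisfies
\begin{equation}\label{eq:t}
 (at_\beta)_\beta+t_{\alpha\alpha}+t=0,\qquad
 t_\beta=0\ \text{ on }\partial C,\qquad
 t_\beta>0\ \text{ in }C\setminus\partial C.
\end{equation}
\end{proposition}

\begin{proof}
The one-form $R^2{\star}d\alpha=X_1{\star}dX_2-X_2{\star}dX_1$ is closed because
$\Delta X=0$, and it restricts to zero on $\partial\Sigma$ because
$\partial_\eta X=X$. It therefore has no period, and equals $d\beta$ for a
function $\beta$ that is constant on each boundary circle. By construction,
\begin{equation}\label{eq:gradients}
 \nabla\beta\perp\nabla\alpha,\qquad
 |\nabla\beta|=R^2|\nabla\alpha|>0,\qquad
 \mathrm d\beta\,\mathrm d\alpha=R^2|\nabla\alpha|^2\dA.
\end{equation}
In particular $\beta$ has no interior extrema. After adding a constant, it
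equals $0$ on one boundary circle, equals $b>0$ on the other, and lies strictly
between these values elsewhere. Thus $(\beta,\alpha):\Sigma\to C$ is a local
diffeomorphism of compact surfaces with boundary, hence a covering. By
Lemma~\ref{lem:axis} it has one sheet.

The function $Re^{i\alpha}$ is harmonic and equals its own conormal derivative
on $\partial\Sigma$. Hence $\Delta R=R|\nabla\alpha|^2$ and $\partial_\eta R=R$.
The product rule and Green's formula give
\[
 \Q(Ru,Rv)=\int_\Sigma R^2\,\nabla u\cdot\nabla v\dA+\Q(R,Ruv)
 =\int_\Sigma R^2\bigl(\nabla u\cdot\nabla v-|\nabla\alpha|^2uv\bigr)\dA,
\]
which is \eqref{eq:form} by \eqref{eq:gradients}.

Since $\Q(Rt,\cdot)=\Q(X_3,\cdot)=0$, integrating \eqref{eq:form} by parts gives
the equation and the boundary condition in \eqref{eq:t}. Finally,
$X=R(\cos\alpha,\sin\alpha,t)$, so at a zero of $t_\beta$ the nonzero tangent
vector $X_\beta$ is a multiple of $X$. Lemma~\ref{lem:support} excludes this in
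the interior. Replacing $\beta$ by $b-\beta$ if necessary, we obtain $t_\beta>0$
there.
\end{proof}

\section{Completing the square on a cylinder}\label{sec:squares}

We now come to the main step, which uses nothing about $\Sigma$ beyond
\eqref{eq:t}. Recall Wirtinger's inequality: a smooth function $w$ on
$\R/2\pi\mathbb Z$ with mean zero satisfies $\int w_\alpha^2\geq\int w^2$, with
equality only if $w\in\Span\{\cos\alpha,\sin\alpha\}$. Integrals over $C$ are
taken with respect to $\mathrm d\beta\,\mathrm d\alpha$.

\begin{proposition}\label{prop:squares}
Let $a>0$ and $t$ be smooth functions on $C$ satisfying \eqref{eq:t}. If
$v\in C^\infty(C)$ and $\int_Cv=0$, then
\[
 \int_C(av_\beta^2+v_\alpha^2-v^2)\geq0,
\]
with equality only if $v\in\Span\{t,\cos\alpha,\sin\alpha\}$.
\end{proposition}

\begin{proof}
Put $L=\partial_\alpha^2+1$. Integrating twice in $\beta$, define
$H\in C^\infty(C)$ by
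\[
 H_{\beta\beta}=-t_\beta,\qquad H=0\ \text{ on }\partial C.
\]
Being strictly concave in $\beta$, the function $H$ is positive in the interior
and vanishes to exactly first order at both ends. By \eqref{eq:t}, the functions
$LH$ and $at_\beta$ have the same second $\beta$-derivative, and both vanish on
$\partial C$. Hence
\begin{equation}\label{eq:LH}
 LH=at_\beta.
\end{equation}
Now set
\[
 \phi(\beta)=
 \frac{\int_0^\beta\int_0^{2\pi}v(\beta',\alpha)\,\mathrm d\alpha\,\mathrm d\beta'}
      {\int_0^{2\pi}H(\beta,\alpha)\,\mathrm d\alpha},
 \qquad u=(\phi H)_\beta,\qquad w=v-u.
\]
The numerator vanishes at $\beta=0$ and $\beta=b$, where the denominator has
simple zeros, so $\phi$ is smooth on $[0,b]$. By the choice of $\phi$, the
function $w$ has mean zero on every circle $\{\beta=\mathrm{const}\}$. We claim
that
\begin{equation}\label{eq:squares}
 \int_C(av_\beta^2+v_\alpha^2-v^2)
 =\int_Ca(v_\beta+\phi t_\beta)^2+\int_C aHt_\beta\,(\phi')^2
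  +\int_C(w_\alpha^2-w^2).
\end{equation}
Indeed, $L$ is symmetric on each circle, so
\[
 \int_C(w_\alpha^2-w^2)=\int_C(v_\alpha^2-v^2)+2\int_CvLu-\int_CuLu.
\]
We integrate the last two terms by parts in $\beta$ and use \eqref{eq:LH}. There
are no boundary terms, as $LH=0$ on $\partial C$:
\begin{align*}
 \int_CvLu&=\int_Cv\,(\phi LH)_\beta=-\int_Ca\phi\,t_\beta v_\beta,\\
 \int_CuLu
 &=\int_C\bigl((\phi')^2HLH+2\phi\phi'H_\beta LH+\phi^2H_\beta LH_\beta\bigr)\\
 &=\int_C\bigl((\phi')^2HLH+H_\beta\,(\phi^2LH)_\beta\bigr)
  =\int_C\bigl(aHt_\beta\,(\phi')^2+a\phi^2t_\beta^2\bigr).
\end{align*}
Substitution gives \eqref{eq:squares}. Its three terms on the right are
nonnegative, the last by Wirtinger's inequality.

If all three vanish, then $\phi$ is constant and
$w_\beta=v_\beta+\phi t_\beta=0$, so $w\in\Span\{\cos\alpha,\sin\alpha\}$. The
function $H_\beta+t$ lies in the same span, since it is independent of $\beta$
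and is annihilated by $L$, by \eqref{eq:LH} and \eqref{eq:t}. Therefore
$v=w+\phi H_\beta\in\Span\{t,\cos\alpha,\sin\alpha\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Write $f=Rv$. By \eqref{eq:form} we have $\int_Cv=-\Q(f,R)=0$, so
Proposition~\ref{prop:squares} gives $\Q(f)\geq0$. In the case of equality, $f$
is a linear combination of $R\cos\alpha=X_1$, $R\sin\alpha=X_2$ and $Rt=X_3$.
\end{proof}

\begin{remark}
The choice of $w$ comes from convex geometry. Since $LH\geq0$ and
$H_{\beta\beta}\leq0$, the functions $H(\beta,\cdot)$ are the support functions
of the parallel sections of a convex body in $\R^3$. Identity
\eqref{eq:squares} is modelled on the classical proof of the Brunn--Minkowski
inequality by matching parallel sections \cite[Section~7.1]{Schneider}, with
$\phi$ in the role of an infinitesimal displacement of the sections.
\end{remark}

\section{Conformal test fields and uniqueness}\label{sec:uniqueness}

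In this section we return to the coordinates $(s,\theta)$ and deduce
Theorem~\ref{thm:main}. For $\R^3$-valued functions, $\Q$ denotes the sum over
the three components.

Given $y\in\R^3$ and $k\in\R$, let $p$ be the harmonic function on $\Sigma$ with
\[
 p=\pm(y\cdot X+k)/\lambda\quad\text{on }\Gamma_\pm.
\]
There is exactly one value $k=k(y)$, linear in $y$, for which
$\int_{\Gamma_+}p\,\mathrm d\theta=\int_{\Gamma_-}p\,\mathrm d\theta$, and we
always take this value. The affine function
$s\mapsto\int p(s,\theta)\,\mathrm d\theta$ is then constant. Hence $p$ has a
single-valued harmonic conjugate $q$, unique up to an additive constant. The
pairs $(y,p+iq)$ so obtained form a four-dimensional real vector space
$\mathcal V$. To each we associate the conformal tangent vector field
\[
 V=pX_s+qX_\theta=\operatorname{Re}\bigl((p+iq)(X_s-iX_\theta)\bigr),
\]
whose three components are harmonic.

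\begin{lemma}\label{lem:test}
For every element of $\mathcal V$,
\[
 \Q(V-y)=-2\int_\Sigma(y\cdot N)^2\dA.
\]
\end{lemma}

\begin{proof}
On $\partial\Sigma$ we have $V=\psi X+\zeta\tau$, where $\psi=y\cdot X+k$ and
$\zeta=\lambda q$. Let a prime denote differentiation along $\tau$, so that
$X'=\tau$ and $\tau'\cdot X=-1$. Since $V$ is conformal and $\eta=X$,
\[
 \partial_\eta V\cdot X=V'\cdot\tau=\psi+\zeta',\qquad
 \partial_\eta V\cdot\tau=-V'\cdot X=\zeta-\psi'.
\]
As $V$ is harmonic and $\psi'=y\cdot\tau$, this yields
\[
 \Q(V)=\int_{\partial\Sigma}V\cdot(\partial_\eta V-V)\dl
 =\int_{\partial\Sigma}(\psi\zeta'-\zeta\psi')\dl
 =-2\int_{\partial\Sigma}\zeta\,y\cdot\tau\dl.
\]
Consequently,
\[
 \Q(V-y)=\Q(V)+\int_{\partial\Sigma}\bigl(2\,y\cdot V-|y|^2\bigr)\dl
 =\int_{\partial\Sigma}\bigl(2\psi\,y\cdot X-|y|^2\bigr)\dl.
\]
By \eqref{eq:moments}, the last integral equals
$2\int_\Sigma(|y^\top|^2-|y|^2)\dA$.
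\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\dim\mathcal V=4$, some nonzero element satisfies the three linear
conditions $\Q(V_i-y_i,R)=0$. By Theorem~\ref{thm:poincare} and
Lemma~\ref{lem:test},
\[
 0\leq\sum_{i=1}^3\Q(V_i-y_i)=-2\int_\Sigma(y\cdot N)^2\dA.
\]
The image of $N$ contains an open set, so $y=0$. Then $k=0$ and $p=0$, and $V$
is a nonzero constant multiple of $X_\theta$. Moreover, each component of $V$
gives equality in Theorem~\ref{thm:poincare}, so it is a linear combination of
the $X_i$. Hence $\partial_\eta X_\theta=X_\theta$ on $\partial\Sigma$, and
comparison with \eqref{eq:boundary} shows that $\lambda_\theta=0$ there.

Thus the simple curve $X|_{\Gamma_+}$ has constant speed $\lambda$ and constant
geodesic curvature $m/\lambda^2>0$ in $\Sph^2$. It is therefore a circle of
radius $\lambda<1$. Translate $s$ so that this radius equals $\tanh T_+$. After
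an orthogonal transformation, we have on $\Gamma_+$
\[
 X=(\tanh T_+\cos\theta,\ \tanh T_+\sin\theta,\ \sech T_+),\qquad
 X_s=(\tanh T_+)\,X.
\]
A harmonic function is determined by its Cauchy data, so
\[
 X=c\,(\cosh s\cos\theta,\ \cosh s\sin\theta,\ s+d)\quad\text{on }\Sigma,
\]
with $c=\tanh T_+\sech T_+$ and $d=\coth T_+-T_+$. The conditions
$X_s=\pm\lambda X$ at the two ends now say that
\[
 c^{-1}=\sinh T_\pm+\frac1{\sinh T_\pm},\qquad \pm d=\coth T_\pm-T_\pm.
\]
The first pair of equations shows that $T_->0$, and that either $T_+=T_-$ or
$\sinh T_+\sinh T_-=1$. The second pair gives $\coth T_++\coth T_-=T_++T_-$.
This rules out the latter alternative, in which
$\coth T_\pm=\cosh T_\mp>T_\mp$. Hence $T_+=T_-=T$, $d=0$ and
$c=1/(T\cosh T)$, so $X$ is the embedding \eqref{eq:catenoid}.
\end{proof}

\begin{remark}
The spectral theorem \cite[Theorem~1.3]{PZ} also follows. Let $E$ be the span of
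the Steklov eigenfunctions with eigenvalue at most $1$. Since $\Q\leq0$ on $E$,
Theorem~\ref{thm:poincare} shows that the kernel of $\Q(\cdot,R)|_E$ lies in
$\Span\{X_1,X_2,X_3\}$, so $\dim E\leq4$. The functions $1,X_1,X_2,X_3$ belong
to $E$ and are independent, because $X(\Sigma)$ is not planar. Hence
$\sigma_1=\sigma_2=\sigma_3=1<\sigma_4$, and the coordinate functions span the
first nontrivial eigenspace.
\end{remark}

\begin{thebibliography}{FHM23}

\bibitem[BL16]{BL}
P.~Bryan and J.~Louie,
\emph{Classification of convex ancient solutions to curve shortening flow on the
sphere}, J. Geom. Anal. \textbf{26} (2016), 858--872.

\bibitem[CG26]{CG}
O.~Chodosh and M.~Gianocca, preprint on the first Steklov eigenvalue of embedded
free boundary minimal surfaces of genus zero, 2026; cited as described in
\cite{PZ,Zhao}.

\bibitem[Fen29]{Fenchel}
W.~Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven},
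Math. Ann. \textbf{101} (1929), 238--252.

\bibitem[FHM23]{FHM}
I.~Fern\'andez, L.~Hauswirth, and P.~Mira,
\emph{Free boundary minimal annuli immersed in the unit ball},
Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No.~108.

\bibitem[FL14]{FL}
A.~Fraser and M.~M.-C. Li,
\emph{Compactness of the space of embedded minimal surfaces with free boundary
in three-manifolds with nonnegative Ricci curvature and convex boundary},
J. Differential Geom. \textbf{96} (2014), 183--200.

\bibitem[FS16]{FS}
A.~Fraser and R.~Schoen,
\emph{Sharp eigenvalue bounds and minimal surfaces in the ball},
Invent. Math. \textbf{203} (2016), 823--890.

\bibitem[KM24]{KM}
R.~Kusner and P.~McGrath,
\emph{On Steklov eigenspaces for free boundary minimal surfaces in the unit
ball}, Amer. J. Math. \textbf{146} (2024), 1275--1293.

\bibitem[LM21]{LM}
V.~Lima and A.~Menezes,
\emph{A two-piece property for free boundary minimal surfaces in the ball},
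Trans. Amer. Math. Soc. \textbf{374} (2021), 1661--1686.

\bibitem[Nit85]{Nitsche}
J.~C.~C. Nitsche, \emph{Stationary partitioning of convex bodies},
Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem[PZ26]{PZ}
D.~Parise and J.~J. Zhu, \emph{Uniqueness of free boundary minimal annuli},
arXiv:2609.17512 (2026).

\bibitem[Sch14]{Schneider}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second ed.,
Cambridge University Press, 2014.

\bibitem[Sou26]{Souam}
R.~Souam, \emph{Remarks on the critical catenoid and an overdetermined
eigenvalue problem in $\mathbb S^2$}, arXiv:2610.06386 (2026).

\bibitem[Zha26]{Zhao}
Y.~Zhao, \emph{A spinorial proof of rigidity for free boundary minimal annuli},
arXiv:2612.35483 (2026).

\end{thebibliography}

\end{document}
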